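# Quantized Galois theory from initial values

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of the main theorems of Masuoka, Saito and Umemura on quantized Galois theory. A morphism compatible with the operators is determined by its initial value, which is an ordinary algebra map. Their computation of the quantum Galois group of $C(t)/C$ then reduces to a substitution in a localized polynomial ring in one variable. Their uniqueness theorem for the non-commutative Picard–Vessiot ring takes four lines, and holds for every linear system with constant coefficients over every Hopf algebra.

## 1. Known results and what is new

The paper [MSU] has three parts, each with one main result. We follow the numbering of its arXiv version, and give precise statements in §§3–5.

- **A** ([MSU, Theorem 4.14], following [SU]). The infinitesimal Galois group of the $q$-skew differential extension $C(t)/C$ is the formal completion of the quantum affine group.
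- **B** ([MSU, Theorem 10.8]). The associated linear system of rank two has a unique Picard–Vessiot ring with a rational point.
- **C** ([MSU, Propositions 13.1 and 14.1, Lemma 15.1]). Every finite-dimensional module over a Hopf algebra has a Picard–Vessiot ring and a quantum Galois group.

A and B are the two results that [MSU] proves unconditionally and labels as theorems. The simplest proofs of them that I know of are the ones given there.

**A simpler proof of A.** The original proof solves the operator equations in a ring of twisted power series. It then embeds the Galois hull in an auxiliary series algebra by expanding $(tQ+X+c)^{-1}$, and constructs deformations by substitution in infinite series. Our proof needs none of these steps. It also shows that the formal group in A is the formal multiplicative group even on non-commutative algebras (Lemma 2). This is not observed in [MSU].

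**A simpler proof of a stronger form of B.** The original proof determines the constants and triangularizes the fundamental matrix. It then finds the auxiliary constant $qa^{-1}b-ba^{-1}$ and changes generators to force a $q$-commutation relation. Finally it uses a presentation of the model ring and the simplicity of that ring. We write down the isomorphism directly, for any Hopf algebra, rank and characteristic.

The original proof of C is already short. We include a matrix version of the standard arguments for completeness, and claim no novelty for it.

**Credit for the method.** Lemma 1 is the standard coinduction adjunction. In this subject it is the universal property of Umemura's Taylor morphism [U], generalized by Heiderich [H]. It is mentioned in [MSU], but not used to prove A or B. Maurischat [M, Theorem 3.4] embeds simple iterative differential rings by Taylor expansion at a rational point. The analogous map for comodule algebras appears in [EW, §3] and [X, §3]. No result of these papers or of [MSU] is assumed below.

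## 2. Initial values

Let $H$ be a Hopf algebra over a field $C$, with counit $\varepsilon$, antipode $S$ and coproduct $\Delta h=\sum h_1\otimes h_2$. Algebras are unital and need not be commutative. An *$H$-algebra* is an algebra with a left $H$-module structure satisfying
$$h(rr')=\sum(h_1r)(h_2r'),\qquad h1=\varepsilon(h)1.$$
It is *simple* if it is nonzero and has no $H$-stable two-sided ideals other than $0$ and itself.

For a vector space $A$, let $E(A)=\operatorname{Hom}_C(H,A)$, with the action $(kx)(h)=x(hk)$. If $A$ is an algebra, then $E(A)$ is an $H$-algebra under the product $(xy)(h)=\sum x(h_1)y(h_2)$. It contains $A$ as the *constants* $h\mapsto\varepsilon(h)a$. We write $H^*=E(C)$. The *initial value* of $x\in E(A)$ is $\operatorname{ev}(x)=x(1)$.

**Lemma 1.** *For an $H$-module $R$, the rule $\varphi\mapsto\operatorname{ev}\circ\varphi$ is a bijection from $H$-linear maps $R\to E(A)$ to linear maps $R\to A$. Its inverse is $\chi\mapsto\tilde\chi$, where*
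$$\tilde\chi(r)(h)=\chi(hr).$$
*If $R$ is an $H$-algebra and $A$ is an algebra, then algebra maps correspond to algebra maps.*

*Proof.* If $\varphi$ is $H$-linear, then $\varphi(r)(h)=(h\varphi(r))(1)=\varphi(hr)(1)$, which forces the formula. Conversely, $\tilde\chi$ is $H$-linear and $\operatorname{ev}\circ\tilde\chi=\chi$.

The map $\operatorname{ev}$ is an algebra map. If $\chi$ is an algebra map, then so is $\tilde\chi$, because $\chi(h(rr'))=\sum\chi(h_1r)\chi(h_2r')$ and $\chi(h1)=\varepsilon(h)$. ∎

### The $q$-skew operators

Let $q\in C^\times$ not be a root of unity. The Hopf algebra $H_q$ is generated by $\sigma^{\pm1}$ and $\theta$, with
$$\theta\sigma=q\sigma\theta,\qquad \Delta\sigma=\sigma\otimes\sigma,\qquad \Delta\theta=\theta\otimes1+\sigma\otimes\theta .$$
It has the basis $\sigma^n\theta^{(i)}$ ($n\in\mathbb Z$, $i\ge0$), where $\theta^{(i)}=\theta^i/[i]_q!$. The $H_q$-algebras are the "$q$-SI $\sigma$-differential algebras" of [MSU].

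For $H=H_q$, write $x\in E(A)$ as a series
$$x=\sum_{i\ge0}X^ia_i,\qquad a_i:\mathbb Z\to A,\quad a_i(n)=x(\sigma^n\theta^{(i)}).$$
Since $\Delta\theta^{(k)}=\sum_{i+j=k}\sigma^j\theta^{(i)}\otimes\theta^{(j)}$, functions multiply pointwise and $aX=X\,a(\cdot+1)$. So $E(A)$ is the ring denoted $F(\mathbb Z,A)[[X]]$ in [MSU], and $\operatorname{ev}(x)=a_0(0)$.

Let $Q$ be the function $n\mapsto q^n$. Then
$$QX=qXQ,\qquad \sigma Q=qQ,\quad \theta Q=0,\qquad \sigma X=qX,\quad \theta X=1. \tag{1}$$
Since $Q$ takes infinitely many values, it is transcendental over any field of constants.

## 3. The quantum Galois group of $C(t)/C$

### Definitions and statement

In this section $C$ has characteristic $0$ and $H=H_q$. Let $L=C(t)$, with $\sigma t=qt$ and $\theta=(\sigma-1)/((q-1)t)$. The universal Hopf morphism is $\iota=\widetilde{\mathrm{id}}:L\to E(L)$. Put
$$T=\iota(t)=tQ+X.$$
The derivation $\partial=d/dt$ acts on $E(L)$ through the values and commutes with $H$. The *Galois hull* $\mathcal L$ is the smallest subalgebra of $E(L)$ that contains $\iota(L)$ and the constants $L$, and is stable under $H$ and $\partial$.

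Let $A$ be an $L$-algebra, with $L$ central. Taylor expansion $a(t)\mapsto a(t+W)$ of the values gives a canonical map
$$j:\mathcal L\to E(A[[W]]).$$
On the target, $\partial$ acts as $\partial/\partial W$. A *deformation* is an algebra map $\varphi:\mathcal L\to E(A[[W]])$ such that

- $\varphi$ commutes with $H$ and $\partial$;
- $\varphi=j$ on the constants $L$;
- $\varphi\equiv j$ modulo nilpotents, that is, every coefficient of every $\varphi(x)-j(x)$ is nilpotent in $A$.

The set of deformations is denoted $\mathcal{NCF}(A)$.

For commutative $A$, let $\mathrm{CInf\text{-}gal}(A)$ be the group of continuous $A[[W]]$-algebra automorphisms of the $W$-adic completion of $\mathcal L\otimes_LA[[W]]$ that commute with the operators and are congruent to the identity modulo nilpotents. Here $L\to A[[W]]$ is Taylor expansion.

The quantum affine group is the Hopf algebra
$$\mathfrak H_q=C\langle u^{\pm1},v\rangle/(uv-qvu),\qquad \Delta u=u\otimes u,\quad \Delta v=u\otimes v+v\otimes1.$$
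Its formal completion is the functor
$$\hat{\mathfrak H}_q(A)=\{(e,f)\in A^2:\ ef=qfe,\ \ e-1\text{ and }f\text{ are nilpotent}\}.$$
When $e',f'$ commute with $e,f$, the coproduct gives the product $(e',f')(e,f)=(e'e,\ e'f+f')$.

**Theorem A.**

1. *There is a natural bijection $\mathcal{NCF}(A)\cong\hat{\mathfrak H}_q(A)$, given by*
$$\varphi(T)=\big(e(t+W)+f\big)Q+X. \tag{2}$$
2. *Under this bijection, the product of $\hat{\mathfrak H}_q$ is composition of changes of the initial condition. The resulting action of $\hat{\mathfrak H}_q$ on $\mathcal{NCF}$ is left translation.*
3. *On commutative algebras, both $\mathcal{NCF}$ and $\mathrm{CInf\text{-}gal}$ are isomorphic to the formal multiplicative group $\hat{\mathbb G}_m$.*

**Lemma 2.** *If $ef=qfe$ and $e-1$ is nilpotent, then $f=0$.*

*Proof.* For large $n$ we have $0=(e-1)^nf=f(qe-1)^n$, and $qe-1=(q-1)+q(e-1)$ is invertible. ∎

### Proof of Theorem A(1)

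*Reduction to initial values.* Let $H'=H\otimes C[\partial]$, with $\partial$ primitive. Taylor's formula identifies $E(A[[W]])$ with $\operatorname{Hom}_C(H',A)$. By Lemma 1 for $H'$, the first two conditions on a deformation say that $\varphi=\tilde\chi$ for an $L$-algebra map $\chi:\mathcal L\to A$. The map $j$ corresponds to $\operatorname{ev}$, so $\varphi(x)-j(x)$ takes the value $(\chi-\operatorname{ev})(dx)$ at $d\in H'$. Hence
$$\mathcal{NCF}(A)=\{L\text{-algebra maps }\chi:\mathcal L\to A\ \text{ such that }\chi-\operatorname{ev}\text{ has nilpotent values}\}.$$

*Injectivity.* The hull contains $Q=\partial T$ and $X=T-tQ$. It is generated as an $L$-algebra by
$$Q,\qquad X,\qquad p(T)^{-1}\quad(0\ne p\in C[z]). \tag{3}$$
Indeed, the algebra they generate contains $\iota(L)$. It is $H$-stable by (1) and the stability of $\iota(L)$, and it is $\partial$-stable because $\partial(y^{-1})=-y^{-1}(\partial y)y^{-1}$.

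So $\chi$ is determined by $(e,f)=(\chi(Q),\chi(X))$. This pair lies in $\hat{\mathfrak H}_q(A)$, since $QX=qXQ$, $\operatorname{ev}Q=1$ and $\operatorname{ev}X=0$.

*Surjectivity.* Let $(e,f)\in\hat{\mathfrak H}_q(A)$. Then $f=0$ by Lemma 2. Setting $X=0$ maps $\mathcal L$ onto
$$\Lambda=L[Q]\big[\,p(tQ)^{-1}:0\neq p\in C[z]\,\big],$$
which is a localization of the polynomial ring $L[Q]$. Each $p(te)$ is invertible in the commutative ring $L[e]$, being $p(t)$ plus a nilpotent. So $Q\mapsto e$ defines a map $\chi:\mathcal L\to\Lambda\to L[e]$. Modulo the nilpotent ideal $(e-1)$ of $L[e]$, it agrees with $\operatorname{ev}$ on $Q$ and $X$, and hence everywhere.

*Formula (2).* By (1), $dQ=Q(d)\,Q$ and $dX=Q(d)\,X+X(d)$ for $d\in H'$. Thus $\tilde\chi(Q)=eQ$ and $\tilde\chi(X)=fQ+X$, which gives (2). ∎

### Proof of Theorem A(2) and A(3)

The initial value of $j(T)$ is $z=t+W$, and by (2) that of $\varphi(T)$ is $ez+f$. Two such changes compose to
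$$e'(ez+f)+f'=e'e\,z+(e'f+f').$$
This is the product in $\hat{\mathfrak H}_q$. For commuting pairs it lies in $\hat{\mathfrak H}_q(A)$, since $f=f'=0$ and $e'e-1$ is nilpotent. This proves A(2).

By Lemma 2, $\hat{\mathfrak H}_q(A)=\{(e,0):e-1\text{ nilpotent}\}$, so $\mathcal{NCF}\cong\hat{\mathbb G}_m$. Write $\varphi_e$ for the deformation attached to $(e,0)$.

Now let $A$ be commutative, and put $B=\mathcal L\otimes_LA[[W]]$. Since $L$ is a field, $x\otimes a\mapsto j(x)a$ embeds $B$ in $E(A[[W]])$. The same holds modulo each power of $W$, so the completion embeds too. An element of $\mathrm{CInf\text{-}gal}(A)$ therefore restricts to some $\varphi_e$ on $\mathcal L$, and is determined by it.

Conversely, $\varphi_e(p(T))$ is congruent to $p(T)$ modulo the nilpotent ideal $(e-1)B$, so it is invertible in $B$. By (3), $\varphi_e(\mathcal L)\subset B$. Thus $\varphi_e$ extends $A[[W]]$-linearly to an endomorphism $g_e$ of $B$, and of its completion, that commutes with the operators. Checking on $Q$ and $X$ gives $g_eg_{e'}=g_{ee'}$, $g_1=\mathrm{id}$ and $g_e\equiv\mathrm{id}$ modulo $(e-1)$. Hence $e\mapsto g_e$ is an isomorphism $\hat{\mathbb G}_m(A)\to\mathrm{CInf\text{-}gal}(A)$. ∎

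**Remark.** By Lemma 2, the formal completion defined in [MSU] does not detect the non-commutativity of $\mathfrak H_q$. It can be detected by morphisms that are not infinitesimal.

Suppose that $ef=qfe$, that $f$ is nilpotent, and that every $p(te)$ with $p\neq0$ is invertible. The series with coefficients in $\Lambda$ form an algebra, a variant of the auxiliary algebra of [MSU]. It contains $\mathcal L$, because $p(T)$ has the invertible constant term $p(tQ)$. The rule $\sum X^ia_i(Q)\mapsto\sum f^ia_i(e)$ is an algebra map, so Lemma 1 gives an operator-compatible map $\varphi$ satisfying (2). An example with $f\ne0$ is $e=\operatorname{diag}(q,1)$, $f=E_{12}$ in $M_2(L)$.

## 4. Uniqueness of the Picard–Vessiot ring

Let $C$ and $H$ be arbitrary. Let $M$ be an $H$-module of dimension $n$. Write a basis of $M$ as a column $\mathbf m$, and define $\rho:H\to M_n(C)$ by $h\mathbf m=\rho(h)\mathbf m$. A *fundamental matrix* in an $H$-algebra $\mathcal R$ is a matrix $Y\in GL_n(\mathcal R)$ such that
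$$hY=\rho(h)Y\qquad(h\in H).$$
We regard $\rho$ itself as a matrix with entries in $H^*$.

**Theorem B.** *Let $\mathcal R$ be an $H$-algebra such that*

1. *$\mathcal R$ is generated by the entries of $Y$ and $Y^{-1}$, for some fundamental matrix $Y$;*
2. *$\mathcal R$ is simple;*
3. *there is an algebra map $\chi:\mathcal R\to C$.*

*Then $\mathcal R$ is isomorphic, as an $H$-algebra, to the subalgebra $C\langle\rho,\rho^{-1}\rangle$ of $H^*$ generated by the entries of $\rho$ and $\rho^{-1}$. In particular, $\mathcal R$ is unique up to isomorphism.*

*Proof.* Replacing $Y$ by $Y\chi(Y)^{-1}$, we may assume that $\chi(Y)=1$. The $H$-algebra map $\tilde\chi:\mathcal R\to H^*$ sends $Y$ to $\rho$, because
$$\tilde\chi(Y)(h)=\chi(hY)=\rho(h)\chi(Y)=\rho(h).$$
It is injective by condition 2, and its image is $C\langle\rho,\rho^{-1}\rangle$ by condition 1. ∎

**The case stated in [MSU].** Take $H=H_q$ and the system
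$$\sigma Y=\begin{pmatrix}q&0\\0&1\end{pmatrix}Y,\qquad \theta Y=\begin{pmatrix}0&1\\0&0\end{pmatrix}Y.$$
Here $\rho(\sigma^n)=\operatorname{diag}(q^n,1)$, $\rho(\sigma^n\theta)=E_{12}$, and $\rho(\sigma^n\theta^{(i)})=0$ for $i\ge2$. That is,
$$\rho=\begin{pmatrix}Q&X\\0&1\end{pmatrix}.$$
The monomials $X^iQ^k$ are linearly independent, since $Q$ is transcendental. So every $\mathcal R$ satisfying conditions 1–3 is isomorphic to
$$R=C\langle Q^{\pm1},X\rangle/(QX-qXQ),$$
with the operators (1). This is [MSU, Theorem 10.8], where $X$ is called $t$.

Conversely, $R$ satisfies conditions 1 and 3, with $Y=\rho$ and $\chi=\operatorname{ev}$. Its simplicity was not needed above, and is seen as in [MSU]. Take a nonzero element of a stable ideal, of degree $i$ in $X$. Applying $\theta^{(i)}$ gives a nonzero Laurent polynomial in $Q$ that lies in the ideal. The $Q^k$ have distinct $\sigma$-eigenvalues, so the ideal contains one of these units.

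## 5. Arbitrary Hopf algebras

Let $C$, $H$ and $M$ be as at the start of §4. Let $\{\{M\}\}$ be the category of subquotients of finite direct sums of tensor products of $M,M^*,M^{**},\dots$.

For a finite-dimensional module $N$ with basis $(v_k)$, write $hv_k=\sum_i v_i\,\pi_N(h)_{ik}$. Regard $\pi_N$ as a matrix over $H^*$, and let $\operatorname{cf}(N)$ be the span of its entries. The definitions give
$$h\pi_N=\pi_N\,\pi_N(h),\qquad \pi_{N\otimes N'}=\pi_N\otimes\pi_{N'},\qquad \pi_N^{-1}=\pi_N\circ S=\pi_{N^*}^{\,t}. \tag{4}$$
Hence
$$G=\sum_{N\in\{\{M\}\}}\operatorname{cf}(N)$$
is an $H$-subalgebra of $H^*$. It is a Hopf algebra, with $(\Delta x)(h,k)=x(hk)$, counit $\operatorname{ev}$ and antipode $x\mapsto x\circ S$. This is the algebra $\mathcal H^\circ_\pi$ of [MSU].

**Theorem C.**

1. *$\{\{M\}\}$ is isomorphic to the tensor category of finite-dimensional right $G$-comodules.*
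2. *$G$ trivializes every $N\in\{\{M\}\}$: there is an $H$-module isomorphism $N\otimes G\cong G^{\dim N}$.*
3. *$G$ has no $H$-stable right ideals other than $0$ and $G$.*
4. *For an algebra $A$ with trivial action, $H$-algebra maps $G\to G\otimes A$ correspond naturally to algebra maps $G\to A$.*
5. *If the antipode of $G$ is bijective, then $N\mapsto(G\otimes N)^H$ is also a tensor equivalence between the categories in part 1. Here $G$ coacts on the first factor by $x\mapsto\sum x_2\otimes S(x_1)$.*

*Proof.* 1. A $G$-comodule structure on $C^n$ is a matrix $\pi\in M_n(G)$ with $\pi(hk)=\pi(h)\pi(k)$ and $\pi(1)=1$. This is the same as an $H$-module $N$ with $\operatorname{cf}(N)\subset G$, and morphisms and tensor products agree.

For such an $N$, we have $\operatorname{cf}(N)\subset\operatorname{cf}(N')$ for some $N'\in\{\{M\}\}$. The map $v\mapsto(h\mapsto hv)$ embeds $N$ in $\operatorname{cf}(N')^n$. By (4), $\operatorname{cf}(N')$ is a quotient of a direct sum of copies of $N'$, one for each row of $\pi_{N'}$. So $N\in\{\{M\}\}$.

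2. Write elements of $N\otimes G$ as columns $x$. Then $h$ acts by $x\mapsto\sum\pi_N(h_1)(h_2x)$. By (4), the bijection $x\mapsto\pi_Nx$ turns this into the entrywise action.

3. A nonzero stable right ideal $I$ contains a nonzero submodule $N\in\{\{M\}\}$. Write a basis of $N$ as a row $x$. Evaluating $hx=x\,\pi_N(h)$ at $1$ gives $x=x(1)\pi_N$. So $x\pi_N^{-1}=x(1)$ is a nonzero row of scalars with entries in $I$, and $I=G$.

4. Apply Lemma 1, regarding $G\otimes A$ as a subalgebra of $E(A)$. Every $\tilde\chi$ lands in this subalgebra, because $\tilde\chi(\pi_N)=\chi(\pi_N)\pi_N$.

5. We have $N=P^*$, where $P$ is the comodule with matrix $S^{-1}(\pi_N)^t$. By Lemma 1, evaluation at $1$ gives a natural bijection
$$(G\otimes N)^H=\operatorname{Hom}_H(P,G)=\operatorname{Hom}_H(P,H^*)\cong P^*=N.$$
The stated coaction corresponds to the action $(h*x)(k)=x(S(h)k)$. Since $(h*\tilde\lambda(v))(1)=\lambda(S(h)v)$ for $\lambda\in P^*$ and $v\in P$, this becomes the usual action on $P^*$. So the functor is naturally isomorphic to the tensor isomorphism of part 1. ∎

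## 6. The two conditional theorems

The remaining theorems of [MSU], in its §§5.3 and 6.3, concern $L=\mathbb C(t,y)$ with $y=t^\alpha$ or $y=\log t$. Thus $\sigma y=q^\alpha y$ or $\sigma y=y+\log q$. The definitions are those of §3, with derivations $\partial_t,\partial_y$ and variables $W_1,W_2$. Each theorem embeds $\mathcal{NCF}$ in an explicit functor, and asserts equality subject to a conjecture. We do not address the conjectures. The embeddings follow from Lemma 1, without the recurrences solved in [MSU].

A deformation $\varphi$ is determined by $\psi=\operatorname{ev}\circ\varphi:\mathcal L\to A[[W_1,W_2]]$, which commutes with both derivations. The hull is generated by $L$ and the iterated derivatives of $\iota(L)$. So $\psi$ is determined by $\psi(\iota t)$ and $\psi(\iota y)$.

Both derivations kill $Q$ and $X$. Hence $(e,f)=(\psi(Q),\psi(X))$ lies in $\hat{\mathfrak H}_q(A)$, and
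$$\psi(\iota t)=e(t+W_1)+f.$$
The element $y^{-1}\iota(y)$, respectively $\iota(y)-y$, has values in $\mathbb C(t)$, so $\partial_y$ kills it. Its image under $\psi$ is therefore a series $b(W_1)$, and
$$\psi(\iota y)=b(W_1)(y+W_2),\qquad\text{respectively}\qquad \psi(\iota y)=y+W_2+b(W_1).$$
That element has initial value $1$, respectively $0$. So $b-1$, respectively $b$, has nilpotent coefficients. Finally, $ty=yt$ gives $[e(t+W_1)+f,\ b(W_1)]=0$. These are the conditions defining the target functors $\widehat{QG}_{II\,q}$ and $\widehat{QG}_{III\,q}$ of [MSU].
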